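\documentclass[final,3p,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\sech{\operatorname{sech}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\begin{frontmatter}

\title{Nonlinear modulation instability and resonant triads in two-color nematic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of continuous waves in two-color nematic crystals is determined for the full nonlinear equations, with arbitrary signs of the coefficients and arbitrary nonlocality. The linear problem is treated first. Contrary to the published criterion, a defocusing color can remove all exponential growth from a focusing one, and the parameter window where this occurs is found exactly. It is then proved that the whole window is nonlinearly unstable, through resonances between waves of positive and negative energy. As a result, a continuous wave on the line is stable in the energy norm if and only if both colors are defocusing. Exact periodic solutions are also constructed that leave a linearly stable wave at an algebraic rate.
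\end{abstract}

\end{frontmatter}

\section{Introduction}

A broad beam in a nonlinear medium can serve as a background only if small ripples on it remain small. The growth of such ripples is called modulation instability (MI) \cite{bf}. For a single nonlinear Schr\"odinger (NLS) equation one sign decides the matter: continuous waves (cw) are unstable when the equation is focusing and stable when it is defocusing.

Nematic liquid crystals respond to light nonlocally, because the molecules reorient over distances larger than the width of the beam. Such a response lowers the MI growth rate of a single beam and narrows its unstable band \cite{kroli}. It also couples beams of different wavelengths, which then form two-color nematicons \cite{alberucci,skuse}.

For two waves, MI has been studied through the dispersion relation of the linearized equations, in local \cite{forest,kourakis,biondini} and in nonlocal \cite{doktorov} media. The two-color nematic system was analyzed in Ref.~\cite{horikis}. The conclusion there, later used in Ref.~\cite{vector}, is that the dispersion relation has only real roots precisely when the system is fully defocusing. The general classification of Ref.~\cite{doktorov} sets aside stability conditions that depend on the ratio of the amplitudes. All of these criteria are linear.

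Real frequencies do not guarantee stability when the energy is indefinite. Resonant waves with energies of opposite signs can grow together. This explosive instability is well known for amplitude equations in plasmas and fluids \cite{coppi,craik,kaup}, and solutions of this type have been constructed rigorously for ordinary differential equations \cite{kozlov}. Negative-energy modes can also destabilize linearly stable solitons \cite{kps}. To our knowledge, the nonlinear stability of the two-color cw has not been determined.

Here we show that the criterion of Ref.~\cite{horikis} is incorrect as a statement about the dispersion relation, but that it is the exact criterion for the nonlinear equations. The correction to the linear theory is elementary, and the nonlinear result is the main contribution. Its proof uses three established techniques: multiphase expansions \cite{schneider,carles}, instability through approximate solutions of high order \cite{grenier}, and the construction of a solution from its behavior at infinity \cite{merle}. Two further points have to be settled for this system. A resonant triad with nonzero coupling must be found for every choice of parameters in the window. In addition, the linearized flow is unbounded at long wavelengths, so the usual error estimate does not apply.

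Section 2 contains the governing equations, the linear criterion and the statements of the two theorems. The triads are found in Section 3. In Section 4 they are turned into exact solutions, which completes the proofs. Section 5 gives the conclusions.

\section{Modulation instability analysis}

The envelopes $u_1,u_2$ of the two beams and the director angle $\theta$ obey \cite{skuse,horikis}
\[
i\partial_z u_j+\frac{d_j}{2}\partial_x^2u_j+2g_j\theta u_j=0,\qquad
\nu\partial_x^2\theta-2q\theta=-2\left(g_1|u_1|^2+g_2|u_2|^2\right).
\]
The constants $d_j,g_j$ are nonzero and may have either sign, while $q>0$ and $\nu\ge0$. The value $\nu=0$ gives a coupled NLS system. The self-action of color $j$ is proportional to $g_j^2$, so we call this color focusing if $d_j>0$ and defocusing if $d_j<0$.

For intensities $A_j>0$ set $\theta_0=(g_1A_1+g_2A_2)/q$, and write $u_j=\sqrt{A_j}\,e^{2ig_j\theta_0z}U_j$ and $\theta=\theta_0+\vartheta$. Then
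\begin{equation}\label{U}
i\partial_zU_j+\frac{d_j}{2}\partial_x^2U_j+2g_j\vartheta U_j=0,\qquad
\vartheta=R\varrho,\qquad \varrho=\sum_jg_jA_j(|U_j|^2-1),
\end{equation}
where $R=2(2q-\nu\partial_x^2)^{-1}$. The cw is $U=1$. The operator $R$ is bounded on $H^s$ and on $W^{s,\infty}$. By the standard semilinear theory \cite{cazenave}, Eq.~(\ref{U}) is locally well posed for $U-1\in H^1$, on the line or with periodic boundary conditions. A solution continues as long as this norm is bounded, and it conserves
\[
H=\sum_j\frac{d_jA_j}{2}\int|\partial_xU_j|^2dx-\int\varrho R\varrho\,dx .
\]

Linearize about $U=1$, putting $U=1+\psi$. Let $y_j$ and $\xi_j$ be the Fourier transforms of $g_jA_j\Re\psi_j$ and $d_jg_jA_j\Im\psi_j$. For $k\ne0$,
\begin{equation}\label{lin}
\partial_zy=\frac{k^2}{2}\xi,\qquad \partial_z\xi=-\frac{k^2}{2}My,\qquad
M=\begin{pmatrix}d_1^2&0\\0&d_2^2\end{pmatrix}-\frac1\tau\begin{pmatrix}w_1&w_1\\w_2&w_2\end{pmatrix},
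\end{equation}
where
\[
\tau(k)=\frac{k^2(\nu k^2+2q)}{16},\qquad w_j=d_jg_j^2A_j .
\]
We also put
\[
W=w_1+w_2,\qquad F=\frac{g_1^2A_1}{d_1}+\frac{g_2^2A_2}{d_2}.
\]
The frequencies satisfy $\omega^2=k^4s/4$, where $s$ is an eigenvalue of $M$, i.e., a root of
\[
Q(s)=(s-d_1^2)(s-d_2^2)+\tau^{-1}\left[w_1(s-d_2^2)+w_2(s-d_1^2)\right].
\]
This is the dispersion relation of Ref.~\cite{horikis}. We call the cw spectrally stable if both roots lie in $[0,\infty)$ for every $k\neq0$, that is, for every $\tau>0$.

The product of the roots is $Q(0)=d_1^2d_2^2(1-F/\tau)$. Hence $F\le0$ is necessary, which rules out two focusing colors. For two defocusing colors, $M$ is similar to a positive definite symmetric matrix and the cw is spectrally stable. There remains the case $d_1<0<d_2$ with $F\le0$, which splits into three.

If $|d_1|<d_2$, the discriminant of $Q$ is
\[
\tau^{-2}\left\{\left[|w_1|+w_2-(d_2^2-d_1^2)\tau\right]^2-4|w_1|w_2\right\},
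\]
and it is negative on an interval of positive $\tau$. If $|d_1|>d_2$, then $Q(0)>0$ while $Q(d_2^2)<0$ and $Q(d_1^2)<0$, so both roots are positive. If $|d_1|=d_2$, the roots are $d_2^2$ and $d_2^2(1-F/\tau)$, and are again positive.

Thus \emph{the cw is spectrally stable if and only if either both colors are defocusing or, after relabeling,}
\begin{equation}\label{crit}
d_1<0<d_2\le|d_1|\quad\text{and}\quad F\le0 .
\end{equation}
For example, take $g_1=g_2=1$, $A_1=3$ and $A_2=1$. The choice $(d_1,d_2)=(-2,1)$ is spectrally stable although one color is focusing. The choice $(-1,2)$ is unstable although it satisfies the two inequalities $F<0$, $W<0$ of Ref.~\cite{horikis}.

\subsection{The mixed window}

By the \emph{window} we mean the parameters with
\[
d_1=-\alpha,\qquad d_2=\beta,\qquad \alpha\ge\beta>0,\qquad F<0 .
\]
In the window $W<0$, and $M$ has two simple eigenvalues $0<s_-<s_+$. They define a slow and a fast branch, $\omega_\pm(k)=k^2\sqrt{s_\pm}/2$. At $\tau=0$ the matrix $\tau M$ has the simple eigenvalues $-W$ and $0$, with eigenvectors $w$ and $(1,-1)$. It follows that $\omega_\pm^2$ are even analytic functions on the real line, and that
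\begin{equation}\label{small}
\omega_+=c_sk+O(k^3),\qquad \omega_-=\tfrac12\sqrt{s_0}\,k^2+O(k^4)\qquad(k\downarrow0),
\end{equation}
with $c_s^2=2|W|/q$ and $s_0=\alpha^2\beta^2F/W>0$. As $k\to\infty$, $s_+\to\alpha^2$ and $s_-\to\beta^2$.

When $\alpha>\beta$ we have $s_-<\beta^2<\alpha^2<s_+$, and the eigenvalues solve
\[
f(s):=\frac{w_1}{\alpha^2-s}+\frac{w_2}{\beta^2-s}=\tau .
\]
Here $f(0)=F$, $f(s_0)=0$ and $s_0<\beta^2$. The function $f$ crosses the level $\tau$ once on $(0,\beta^2)$ and once on $(\alpha^2,\infty)$, at simple roots. Therefore $f'(s_-)>0>f'(s_+)$. In particular $\omega_-'(k)>0$ for $k>0$.

\subsection{The nonlinear criterion}

On the line we measure a perturbation by the nonnegative energy
\[
\mathcal E(U)=\sum_j\frac{|d_j|A_j}{2}\int|\partial_xU_j|^2dx+\int\varrho R\varrho\,dx .
\]
This quantity is insensitive to constant phase shifts, and it is at most $C\|U-1\|_{H^1}^2$ for small perturbations.

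\begin{theorem}\label{thm1}
Consider Eq.~(\ref{U}) on the line, with any $\nu\geq0$.

(a) If $d_1,d_2<0$, every solution with $U(0)-1\in H^1$ is global, and $\mathcal E(U(z))=\mathcal E(U(0))$.

(b) If at least one $d_j$ is positive, then for all $\delta,K>0$ there is a solution on some interval $[0,z_1]$ such that $U(0)-1$ is smooth and compactly supported and
\[
\mathcal E(U(0))<\delta,\qquad \|U(0)-1\|_{L^\infty}<\delta,\qquad \|\partial_xU(z_1)\|_{L^2}>K .
\]
For any prescribed $s$ one may also require $\|U(0)-1\|_{H^s}<\delta$, except possibly when (\ref{crit}) holds with $F=0$ and $|d_1|>d_2$.
\end{theorem}

The perturbations used in part (b) are wide and of small amplitude. The second theorem shows that a modulation of finite depth also develops.

\begin{theorem}\label{thm2}
Let the parameters lie in the window, with $(d_1,g_1)\ne(-d_2,-g_2)$. For a dense set of values $k_1>0$ there are a resonant triad $(k_a,\omega_a)$, $a=1,2,3$, and an exact solution of Eq.~(\ref{U}) on a half-line $z\le-T_0$ with the following properties. It is periodic in $x$, it satisfies $\|U(z)-1\|_{H^1}=O(1/|z|)$, and
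\[
|U_j|^2=1+\frac1{|z|}\sum_{a=1}^3c_{ja}\sin(k_ax-\omega_az)+O(|z|^{-3/2})\qquad(z\to-\infty),
\]
where the $|k_a|$ are distinct and all $c_{ja}\neq0$.
\end{theorem}

Started at $z=-T$, this solution is a perturbation of size $O(1/T)$ that reaches a fixed nonuniform intensity profile within distance $T$. The cw is therefore unstable in the sense of Lyapunov, even modulo phase shifts, although all its linear frequencies are real.

Part (a) of Theorem \ref{thm1} follows from $\mathcal E=-H$. Conservation bounds $\|\partial_xU\|_{L^2}$ and $\|\vartheta\|_{L^2}$, and Eq.~(\ref{U}) gives $\frac{d}{dz}\|U_j-1\|_{L^2}\le2|g_j|\,\|\vartheta\|_{L^2}$. The solution is thus global.

Outside the window, part (b) follows from linear growth. Let $\psi(z,x)$ be a solution of the linearized equations with wavenumber $k\ne0$, described by a solution $(y,\xi)$ of Eq.~(\ref{lin}). For real $h\in C_c^\infty$ put $V=1+\varepsilon h(\varepsilon^2x)\psi$. On a fixed interval $[0,z_1]$, $V-1$ is bounded in $H^1$ and $V$ solves Eq.~(\ref{U}) up to $O(\varepsilon)$ in $H^1$. By Gronwall's inequality, the solution with $U(0)=V(0)$ stays within $O(\varepsilon)$ of $V$. As $\varepsilon\to0$,
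\[
\|U(0)-1\|_{H^s}\lesssim\|h\|_{L^2}(1+|k|)^s|(y,\xi)(0)|,\qquad
\|\partial_xU(z_1)\|_{L^2}\gtrsim\|h\|_{L^2}|k|\,|(y,\xi)(z_1)| .
\]
Part (b) therefore holds whenever Eq.~(\ref{lin}) has an unbounded solution for some $k$. This covers every spectrally unstable cw. It also covers (\ref{crit}) with $F=0$ and $|d_1|=d_2$, where $M$ is a nontrivial Jordan block.

If (\ref{crit}) holds with $F=0$ and $|d_1|>d_2$, the smaller eigenvalue $s_-$ tends to zero with $k$. For a unit eigenvector $e$ belonging to it, take $\xi=e\cos\omega_-z$ and $y=s_-^{-1/2}e\sin\omega_-z$. Then $\mathcal E(U(0))\lesssim\|h\|_{L^2}^2k^2$, whereas $\|\partial_xU\|_{L^2}^2\gtrsim\|h\|_{L^2}^2k^2/s_-$ a quarter period later. Choosing $k$, then $h$, then $\varepsilon$ proves part (b) in this case.

From now on the parameters lie in the window.

\section{Resonant triads}

With $U_j=\sqrt{1+r_j}\,e^{i\phi_j}$, Eq.~(\ref{U}) becomes
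\begin{align}
\partial_zr_j+d_j\partial_x\left[(1+r_j)\partial_x\phi_j\right]&=0,\label{r}\\
\partial_z\phi_j+\frac{d_j}{2}(\partial_x\phi_j)^2-\frac{d_j}{2}\frac{\partial_x^2\sqrt{1+r_j}}{\sqrt{1+r_j}}&=2g_jR\sum_lg_lA_lr_l .\label{phi}
\end{align}
Equivalently, $A_j\partial_zr_j=\delta H/\delta\phi_j$ and $A_j\partial_z\phi_j=-\delta H/\delta r_j$. The cubic part of $H$ has density
\[
\mathcal H_3=\sum_j\frac{d_jA_j}{2}\left[r_j(\partial_x\phi_j)^2-\tfrac14r_j(\partial_xr_j)^2\right].
\]

A linear wave has the form $(r^a,\phi^a)e^{i\chi_a}$, with $\chi_a=k_ax-\omega_az$ and $\omega_a=\sigma_ak_a^2/2$. Here $\sigma_a$ may have either sign, $s_a=\sigma_a^2$ is an eigenvalue of $M(k_a)$ with real eigenvector $(g_jA_jr_j^a)_j$, and $\phi_j^a=-i\sigma_ar^a_j/(2d_j)$. Three waves form a triad if $\chi_1+\chi_2+\chi_3=0$. Below, $(a,b,c)$ runs over the cyclic permutations of $(1,2,3)$.

Substitute
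\begin{equation}\label{lead}
(r,\phi)=\varepsilon\sum_aB_a(Z)(r^a,\phi^a)e^{i\chi_a}+\text{c.c.},\qquad Z=\varepsilon z .
\end{equation}
The linearized equations (\ref{r})--(\ref{phi}) with forcing $(F_r,F_\phi)e^{i\chi_a}$ have a solution proportional to $e^{i\chi_a}$ exactly when $\sum_jA_j(\bar\phi^a_jF_{r,j}-r_j^aF_{\phi,j})=0$. At order $\varepsilon^2$, the $Z$-derivatives contribute $-i\mu_aB_a'$ to this sum, where
\[
\mu_a=\sigma_a\sum_jA_j(r_j^a)^2/d_j .
\]
The quadratic terms contribute the derivative with respect to $\bar B_a$ of the phase average of $\mathcal H_3$. That average is $\Gamma(B_1B_2B_3+\text{c.c.})$, with
\begin{equation}\label{Gamma}
\Gamma=\sum_j\frac{A_jr_j^1r_j^2r_j^3}{4d_j}\,(S+d_j^2T),\qquad
S=\sum_ak_bk_c\sigma_b\sigma_c,\quad T=\sum_ak_bk_c .
\end{equation}
We obtain $\mu_aB_a'=-i\Gamma\bar B_b\bar B_c$. For $B_a=-iC_a$ with $C_a$ real, this reads
\begin{equation}\label{amp}
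\mu_aC_a'=-\Gamma C_bC_c .
\end{equation}
If all $\mu_a<0$ and $\Gamma\neq0$, it has the explosive solutions
\begin{equation}\label{expl}
C_a=\zeta_aD(Z),\qquad D'=D^2,\qquad \zeta_a=\sqrt{\mu_b\mu_c}/\Gamma .
\end{equation}

A second form of $\Gamma$ will be useful. The relations $\sum k_a=\sum\sigma_ak_a^2=0$ give $\sum k_a^2=-2T$ and $\sum k_a^2(s_a+\sigma_b\sigma_c)=2S$. Expanding in powers of $d^2$ then shows that
\begin{equation}\label{ident}
-2d^2(S+d^2T)=\sum_ak_a^2(d^2-\sigma_b\sigma_c)(d^2-s_a).
\end{equation}

All our triads have, for $p,k>0$,
\[
(k_1,k_2,k_3)=(p,k,-p-k),\qquad \omega_1=\omega_+(p),\qquad \omega_3=-\omega_-(p+k).
\]
The remaining frequency depends on the parameters:
\[
\begin{array}{lll}
\text{I.}&\alpha>\beta:&\omega_2=-\omega_-(k);\\
\text{II.}&\alpha=\beta,\ g_1\ne-g_2:&\omega_2=\omega_+(k);\\
\text{III.}&\alpha=\beta,\ g_1=-g_2:&\omega_2=\omega_-(k).
\end{array}
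\]
The harmonic $(m,n)\in\mathbb Z^2$ has wavenumber $\kappa=mp+nk$ and frequency $\Omega=m\omega_1+n\omega_2$. It is resonant if $\Omega^2=\omega_+(\kappa)^2$ or $\Omega^2=\omega_-(\kappa)^2$. The harmonics $0$, $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$ are called trivial.

\begin{lemma}\label{triads}
In each case the condition $\sum\omega_a=0$ defines an analytic function $k(p)>0$ on $(0,\infty)$, and $k(p)/p$ is not constant. The coefficient $\Gamma$ vanishes only on a discrete set of $p$. Each nontrivial harmonic is resonant only on a discrete set of $p$. In cases I and II all $\mu_a$ are negative. In case III, $\mu_1<0<\mu_2=-\mu_3$.
\end{lemma}

By analyticity, it is enough to show that $\Gamma$ and each of the functions $\Omega^2-\omega_\pm(\kappa)^2$ are nonzero somewhere. The harmonics $(m,0)$ with $|m|\ge2$ can be treated at once in all three cases. Indeed $|m|\omega_+(p)\ne\omega_+(mp)$ for large $p$, and $|m|\omega_+(p)\neq\omega_-(mp)$ for small $p$.

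\subsection{Unequal diffraction strengths}

In case I the triad condition is
\[
\omega_-(k)+\omega_-(p+k)=\omega_+(p).
\]
The left side increases from $\omega_-(p)<\omega_+(p)$ to infinity, with positive derivative in $k$. So $k(p)$ is unique and analytic. By Eq.~(\ref{small}), $c_sp\sim\sqrt{s_0}\,k^2$ as $p\to0$, and hence $k/p\to\infty$.

Put $\gamma_j=d_jg_j$ and normalize the waves by $r_j^a=\gamma_j/(d_j^2-s_a)$. Then $\mu_a=\sigma_af'(s_a)$, which is negative for all three waves.

As $p\to0$ we have $k_1\sigma_1\to2c_s$, $k_2\sigma_2+k_3\sigma_3\sim\sqrt{s_0}\,p$ and $k_2k_3\sigma_2\sigma_3\sim-s_0k^2$. Thus $S\sim s_0k^2$ and $T\sim-k^2$. Also $s_1\to\infty$ and $s_2,s_3\to s_0$. Using $f(s_0)=0$ in Eq.~(\ref{Gamma}), we find
\[
\frac{4s_1\Gamma}{k^2}\longrightarrow\sum_j\frac{w_j\gamma_j}{d_j^2-s_0}=\frac{(\gamma_1-\gamma_2)w_1}{\alpha^2-s_0}.
\]
This is nonzero unless $\gamma_1=\gamma_2$.

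When $\gamma_1=\gamma_2=\gamma$ we use the other end of the curve. Insert Eq.~(\ref{ident}) into Eq.~(\ref{Gamma}), together with
\[
\frac{d^2-\sigma_b\sigma_c}{(d^2-s_b)(d^2-s_c)}=\frac{1}{\sigma_b+\sigma_c}\left(\frac{\sigma_b}{d^2-s_b}+\frac{\sigma_c}{d^2-s_c}\right),\qquad
\sum_j\frac{w_j}{d_j^2(d_j^2-s)}=\frac{f(s)-F}{s}.
\]
With $\tau_a=\tau(k_a)$, the result is
\[
\Gamma=-\frac\gamma8\sum_a\frac{k_a^2}{\sigma_b+\sigma_c}\left(\frac{\tau_b-F}{\sigma_b}+\frac{\tau_c-F}{\sigma_c}\right).
\]
Let $p\to\infty$. Then $k\to\infty$, since for bounded $k$ the triad condition would force $\alpha=\beta$. So $\sigma_1\to\alpha$ and $\sigma_2,\sigma_3\to-\beta$. Put $\lambda=\alpha/\beta>1$. The limits $x_a$ of $k_a^2/p^2$ satisfy $x_2+x_3=\lambda$ and $x_2x_3=(\lambda-1)^2/4$. Moreover $\tau_a/\tau_1\to x_a^e$, where $e=2$ if $\nu>0$ and $e=1$ if $\nu=0$. Consequently
\[
-\frac{8\beta^2\Gamma}{\gamma p^2\tau_1}\longrightarrow\frac{x_2^e+x_3^e}{2}+\frac{1-x_2x_3^e-x_3x_2^e}{\lambda-1}
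=\frac1{\lambda-1}+\begin{cases}(3\lambda-1)/4,&\nu>0,\\ 1/2,&\nu=0.\end{cases}
\]
This limit is positive, so $\Gamma\not\equiv0$ for all parameters in case I.

It remains to examine the harmonics with $n\ne0$. As $p\to0$,
\begin{align*}
\Omega&=\sqrt{s_0}\left[(m-n/2)k^2+mkp\right]+O(k^4),\\
\omega_-(\kappa)&=\sqrt{s_0}\left[n^2k^2/2+mnkp\right]+O(k^4),
\end{align*}
where $kp$ is of exact order $k^3$. The fast branch is not resonant, since $\omega_+(\kappa)\sim c_s|n|k$. If $\Omega=\pm\omega_-(\kappa)$ along a sequence $p\to0$, then $2m-n=\pm n^2$ and $m=\pm mn$. These force $(m,n)=(0,\mp1)$ or $\pm(1,1)$, which are trivial.

\subsection{Equal diffraction strengths}

For $\alpha=\beta$ the branches are $\omega_-=\beta k^2/2$ and $\omega_+=\beta k^2/2+kX(k)$, where for $k>0$
\[
X(k)=\sqrt{\frac{\beta^2k^2}{4}+\frac{4|W|}{\nu k^2+2q}}-\frac{\beta k}{2}.
\]
This function has negative derivative and decreases from $c_s$ to $0$. We take $r_j=d_jg_j$ for a fast wave, and $r=(1/(g_1A_1),-1/(g_2A_2))$ for a slow wave. Then $\mu=\sigma W$ and $\mu=\sigma W/(w_1w_2)$, respectively. Since $W<0$ and $w_1w_2<0$, the signs in Lemma \ref{triads} follow.

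By Eqs.~(\ref{Gamma}) and (\ref{ident}),
\[
\Gamma=-\frac1{8\beta^2}\Big[\sum_ak_a^2(\beta^2-\sigma_b\sigma_c)(\beta^2-s_a)\Big]\Big[\sum_j\frac{A_jr_j^1r_j^2r_j^3}{d_j}\Big].
\]
In the first bracket a slow wave contributes zero and a fast wave contributes a negative term. In case II the second bracket equals $-\beta(g_1+g_2)$. In case III it equals $(1/A_1-1/A_2)/g_1$, and $W<0$ gives $A_1>A_2$. Hence $\Gamma$ never vanishes.

In case II the triad condition is $X(p)/k+X(k)/p=\beta$. It defines a decreasing analytic bijection $k(p)$ of $(0,\infty)$, and it is symmetric in $p$ and $k$. The harmonics $(0,n)$ therefore behave like $(n,0)$. For the others let $p\to\infty$, so that $k\to0$. If $|m|\ge2$, then $|\Omega|\sim|m|\beta p^2/2$ differs from $\omega_\pm(\kappa)\sim m^2\beta p^2/2$. If $m=1$, write
\[
\Omega=\omega_+(p)+n\omega_+(k)=\omega_-(p+k)+(n-1)\omega_+(k)>0 .
\]
Since $\omega_+(k)=O(k)$ and $\omega_\pm'(p)\sim\beta p$, for $n\neq0,1$ we get
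\[
\omega_+(\kappa)-\Omega\sim n\beta pk,\qquad \omega_-(\kappa)-\Omega\sim(n-1)\beta pk .
\]
Neither vanishes. The case $m=-1$ follows by changing signs.

In case III the triad condition is $k=X(p)/\beta$, and $\Omega=\frac\beta2(mp^2+2mpk+nk^2)$. The ratio $k/p$ is not constant. So an identity $\Omega\equiv\pm\beta\kappa^2/2$ requires $m=\pm m^2=\pm mn$ and $n=\pm n^2$, which only trivial harmonics satisfy. For the fast branch with $n\ne0$, let $p\to0$. Then $k\to c_s/\beta$, and in the limit $|\Omega|=|n|\beta k^2/2<\omega_+(nk)$. This completes the proof of Lemma \ref{triads}.

\section{Nonlinear evolution}

For a trial function $V$, let $\rho$ be its residual, i.e., the left side of Eq.~(\ref{U}) evaluated at $V$. Put $\eta(z)=\|V(z)-1\|_{W^{2,\infty}}$. We first construct $V$ with a very small residual, and then compare it with a true solution.

\subsection{Approximate solutions}

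Fix $N$, and a triad for which no nontrivial harmonic with $|m|,|n|\le N$ is resonant. Let $Z=\varepsilon z$ and $Y=\varepsilon^2x$, and seek
\[
(r,\phi)=\sum_{l=1}^N\varepsilon^lv_l(\chi_1,\chi_2,Z,Y),\qquad v_l=(r_{(l)},\phi_{(l)}).
\]
Each $v_l$ is a real trigonometric polynomial of degree at most $l$ in each phase. The phases are treated as independent variables, and $\langle\cdot\rangle$ denotes the average over them. The director angle is expanded in the same way, by solving its differential equation order by order. The term $v_1$ is given by Eq.~(\ref{lead}) plus a mean phase, with amplitudes that solve Eq.~(\ref{amp}) for each $Y$.

Let $\mathcal L$ be the linearization of Eqs.~(\ref{r})--(\ref{phi}), acting on the phases only. At order $\varepsilon^l$, $l\geq2$, the equations take the form
\[
\mathcal Lv_l=-\partial_Zv_{l-1}+\{\text{quadratic terms in }v_1\text{ and }v_{l-1}\}+\{\text{terms in }v_1,\dots,v_{l-2}\}.
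\]
Suppose that $v_1,\dots,v_{l-2}$ are known, and that $v_{l-1}$ is known except for its three resonant amplitudes and its mean phase. This mean phase does not occur in the quadratic terms, where $\phi$ is always differentiated. The induction has four steps.

\begin{enumerate}
\item Impose solvability at the harmonics $\pm\chi_a$. For $l=2$ this is the amplitude equation of Section 3. For $l\ge3$ it is the linearization of that equation, with known forcing, and it determines the resonant amplitudes of $v_{l-1}$.
\item The average of Eq.~(\ref{r}) is $\partial_Z\langle r_j\rangle=-\varepsilon d_j\partial_Y\langle(1+r_j)\partial_x\phi_j\rangle$. The coefficient of $\varepsilon^l$ on the right involves only $v_1,\dots,v_{l-2}$, and it vanishes for $l\le2$. We take $\langle r_{(1)}\rangle=\langle r_{(2)}\rangle=0$ and obtain $\langle r_{(l)}\rangle$ by integration.
\item The average of Eq.~(\ref{phi}) at order $\varepsilon^l$ now gives $\partial_Z\langle\phi_{(l-1)}\rangle$.
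\item At each nontrivial harmonic $\mathcal L$ is invertible, and at $\pm\chi_a$ the forcing lies in its range. This determines $v_l$, except for its resonant amplitudes and its mean phase.
\end{enumerate}

We set the undetermined parts of $v_N$ to zero and let $V=\sqrt{1+r}\,e^{i\phi}$. The construction is used in two ways.

\emph{Localized case.} Let the $C_a(Z,Y)$ be smooth for $0\le Z\le Z_1$ and compactly supported in $Y$. Solve the linear equations in steps 1--3 with zero data at $Z=0$. All $v_l$ are then smooth and supported in the same range of $Y$, which corresponds to an $x$-interval of length $O(\varepsilon^{-2})$. The pointwise errors in the equations, and their derivatives, are $O(\varepsilon^{N+1})$. Since $R$ is bounded on $H^1$,
\begin{equation}\label{resloc}
\eta=O(\varepsilon),\qquad \|\rho\|_{H^1}=O(\varepsilon^N),\qquad 0\le z\le Z_1/\varepsilon .
\end{equation}

\emph{Periodic case.} Let $k/p$ be rational, let nothing depend on $Y$, and take Eq.~(\ref{expl}) with $D=1/|Z|$ for $Z<0$. Set every $\langle r_{(l)}\rangle$ to zero. Then each $v_l$ can be chosen as $|Z|^{-l}$ times a polynomial in $\log|Z|$.

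To see this, note that step 1 for $l\geq3$ has the form $B'=|Z|^{-1}\mathcal JB+|Z|^{-l}P_0(\log|Z|)$. Here $\mathcal J$ is a constant real-linear map and $P_0$ is a polynomial. The substitution $B=|Z|^{1-l}P_1(\log|Z|)$ gives $(l-1-\mathcal J)P_1-P_1'=P_0$, which always has a polynomial solution. In step 3 we integrate from $-\infty$. Setting $\varepsilon=1$, we obtain for large $|z|$
\begin{equation}\label{resper}
\eta\le K_0/|z|,\qquad \|\rho\|_{H^1}=O(|z|^{-N}).
\end{equation}
Any $K_0$ larger than the bound supplied by $v_1$ will do. Thus $K_0$ is independent of $N$, and it is uniform on compact intervals of $p$ where $\Gamma\neq0$.

\subsection{Control of the error}

A long-wave change in $\vartheta$ makes the phases drift along the direction $g=(g_1,g_2)$. The linearized flow is therefore not bounded in $H^1$, and we separate this drift from the rest. Let $P$ be the Fourier projection on $|k|\le1$. For $G=(G_1,G_2)\in H^1$ define
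\[
\Phi[G]=g_1^{-1}P\Im G_1,\qquad \|G\|_*=\|G-ig\Phi[G]\|_{H^1}+\|\partial_x\Phi[G]\|_{L^2}\le C\|G\|_{H^1}.
\]
In this subsection the domain is the line or a circle of length at least $1$. All constants are independent of the domain.

\begin{lemma}\label{bounded}
Solutions of the equations linearized about $U=1$ satisfy $\|G(z)\|_*\le C\|G(0)\|_*$ for all $z$.
\end{lemma}

\begin{proof}
Decompose $y$ and $\xi$ along eigenvectors $e_\pm$ of $M$. By Eq.~(\ref{lin}), the quantities $s_\pm|y_\pm|^2+|\xi_\pm|^2$ are conserved.

For $|k|$ bounded away from zero, $s_\pm$ stay in a compact subset of $(0,\infty)$ and the normalized eigenvectors are uniformly independent. For $\alpha>\beta$ this holds because $M\to\operatorname{diag}(\alpha^2,\beta^2)$ as $k\to\infty$. For $\alpha=\beta$ the eigenvectors are constant. The bound follows for such $k$.

For small $k$, take $e_+=w+O(k^2)$ and $e_-=(1,-1)+O(k^2)$. Both $k^2s_+$ and $s_-$ are comparable to $1$. So the conserved quantity
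\[
k^2(s_+|y_+|^2+|\xi_+|^2)+s_-|y_-|^2+|\xi_-|^2
\]
is comparable to $|y|^2+k^2|\xi_+|^2+|\xi_-|^2$. Let $b_j$ be the transform of $\Im G_j$, and put $b^\perp=b_2-g_2b_1/g_1$. Then $\xi=(b_1/g_1)w+(0,w_2b^\perp/g_2)$, whence
\[
\xi_+=\frac{b_1}{g_1}+O(|b^\perp|+k^2|b|),\qquad \xi_-=-\frac{w_1w_2}{g_2W}\,b^\perp+O(k^2|b|).
\]
The conserved quantity is thus comparable to $|y|^2+k^2|b_1|^2+|b^\perp|^2$. This is the contribution of the wavenumber $k$ to $\|G\|_*^2$, up to constants. At $k=0$, both $y$ and $b^\perp$ are constant.
\end{proof}

\begin{lemma}\label{error}
There are $C_0,\eta_0>0$, depending only on the parameters of Eq.~(\ref{U}), with the following property. Let $V$ be smooth with $V-1\in H^2$ and $\eta\le\eta_0$. Let $U$ be the solution with $U(z_0)=V(z_0)$, and put $E=U-V$. As long as $\|E\|_{H^1}\le1$, there is a nondecreasing function $\mathfrak m$ with $\mathfrak m(z_0)=0$ such that
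\begin{equation}\label{gron}
\|E\|_{H^1}\le C_0\Big(\mathfrak m+\int_{z_0}^z\mathfrak m\Big),\qquad
\mathfrak m'\le C_0\left(\eta\,\mathfrak m+\|\rho\|_{H^1}+\|E\|_{H^1}^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Products with $d$, $g$ and $V$ are taken componentwise, and $\vartheta_V$ is the angle generated by $V$. Let
\[
\mathcal ME=i\partial_zE+\frac d2\partial_x^2E+2g\vartheta_VE+4gV\,R\sum_lg_lA_l\Re(\bar V_lE_l),
\]
and let $\mathcal M_0$ be the same operator with $V=1$. Then $\|\mathcal ME\|_{H^1}\le\|\rho\|_{H^1}+C\|E\|_{H^1}^2$.

Choose a real function $\Phi=P\Phi$ such that $P\Im(E_1-ig_1\Phi V_1)=0$, that is,
\[
\Phi+P\left[\Phi\Re(V_1-1)\right]=g_1^{-1}P\Im E_1 .
\]
For small $\eta$ a Neumann series gives a unique solution. It is $C^1$ in $z$ and satisfies $\|\Phi\|_{H^1}\le C\|E\|_{L^2}$. Put $\Xi=E-ig\Phi V$ and $G=\Xi+ig\Phi$. Then $\Phi[G]=\Phi$ and $\|G\|_*=\|\Xi\|_{H^1}+\|\partial_x\Phi\|_{L^2}$.

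The perturbation $ig\Phi V$ does not change the intensities to first order. Hence
\[
\mathcal M(ig\Phi V)=ig\Phi\rho-gV\Phi_z+igd\left(\Phi_xV_x+\tfrac12\Phi_{xx}V\right).
\]
Subtracting the same identity for $V=1$, we find that $J=\mathcal M_0G$ is given by
\[
J=\mathcal ME-(\mathcal M-\mathcal M_0)\Xi-ig\Phi\rho+g(V-1)\left(\Phi_z-\tfrac{id}{2}\Phi_{xx}\right)-igd\,\Phi_xV_x .
\]
The undifferentiated phase $\Phi$ now appears only in its product with the residual. Since $\Phi$ is band-limited,
\[
\|J\|_{H^1}\le C\left[\eta\left(\|G\|_*+\|\Phi_z\|_{L^2}\right)+\|\rho\|_{H^1}+\|E\|_{H^1}^2\right].
\]
Apply $P$ to the real part of the first component of $\mathcal M_0G=J$. Since $\Re G=\Re\Xi$, this gives
\begin{equation}\label{Phiz}
\|\Phi_z\|_{L^2}\le C\left(\|G\|_*+\|J\|_{H^1}\right).
\end{equation}
For small $\eta_0$ the term $\eta\|\Phi_z\|_{L^2}$ can therefore be absorbed.

Set $\mathfrak m(z)=\int_{z_0}^z\|J\|_{H^1}$. Duhamel's formula and Lemma \ref{bounded} give $\|G\|_*\le C\mathfrak m$, which proves the second inequality in (\ref{gron}). Integrating Eq.~(\ref{Phiz}) gives $\|\Phi\|_{L^2}\le C(\mathfrak m+\int\mathfrak m)$. The first inequality follows because $\|E\|_{H^1}\le C(\|G\|_*+\|\Phi\|_{L^2})$.
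\end{proof}

\subsection{Localized perturbations}

We now complete the proof of Theorem \ref{thm1}. Take $N=6$. By Lemma \ref{triads}, for all $p$ outside a discrete set we have $\Gamma\ne0$ and $k\neq p$, and the localized construction applies.

Let $U(0)=V(0)$. As long as $\|E\|_{H^1}\le\varepsilon^3$, Eqs.~(\ref{resloc}) and (\ref{gron}) give $\mathfrak m'\le C(\varepsilon\mathfrak m+\varepsilon^6)$. For $z\le Z_1/\varepsilon$ this yields $\mathfrak m=O(\varepsilon^5)$, and then $\|E\|_{H^1}=O(\varepsilon^4)$. So for small $\varepsilon$ the solution exists up to $z_1=Z_1/\varepsilon$ and stays within $O(\varepsilon^4)$ of $V$.

As $\varepsilon\to0$, the $H^s$ norms of $V-1$ are determined by the term $\varepsilon v_1$. The cross terms between its waves disappear in the limit, because the $|k_a|$ are distinct. Also $\|V-1\|_{L^\infty}=O(\varepsilon)$. It remains to choose the amplitudes. Fix $h_0\in C_c^\infty$ with $0\le h_0\le1$ and $h_0=1$ on $[-1,1]$, and put $h(Y)=h_0(Y/\ell)$.

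In cases I and II use Eq.~(\ref{expl}) with $D=h/(1-Zh)$ and $Z_1<1$. Then
\[
\limsup_{\varepsilon\to0}\|U(0)-1\|_{H^s}\le C_s\sqrt\ell,\qquad
\liminf_{\varepsilon\to0}\|\partial_xU(z_1)\|_{L^2}\ge\frac{c\sqrt\ell}{1-Z_1},
\]
with $C_s$ and $c>0$ independent of $\ell$ and $Z_1$. Choose $\ell$ small, then $Z_1$ close to $1$, and finally $\varepsilon$ small.

In case III the triad is not explosive, but it transfers a long wave to arbitrarily short ones. Put $\kappa_0=\operatorname{sgn}(\Gamma)\sqrt{\mu_2/|\mu_1|}$ and $\Lambda=\Gamma\kappa_0/\mu_2>0$. For any $Z_*>0$, Eq.~(\ref{amp}) has the solution
\[
C_1=\kappa_0h\sech t,\qquad C_2=-h\tanh t,\qquad C_3=h\sech t,\qquad t=\Lambda hZ-Z_* .
\]
Take $Z_1=Z_*/\Lambda$, so that $C_3(Z_1)=1$ wherever $h=1$. The slow eigenvector does not depend on $p$, and $k\le c_s/\beta$, while $|k_3|>p$. Therefore
\[
\limsup_{\varepsilon\to0}\|U(0)-1\|_{H^s}\le\left(C_s+C_{s,p}\,e^{-Z_*}\right)\sqrt\ell,\qquad
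\liminf_{\varepsilon\to0}\|\partial_xU(z_1)\|_{L^2}\ge c\,p\sqrt\ell,
\]
with $C_s$ and $c>0$ independent of $p$, $\ell$ and $Z_*$. Choose $\ell$ small, then $p$ large, then $Z_*$ large, and finally $\varepsilon$ small. Theorem \ref{thm1} is proved.

\subsection{Periodic perturbations}

Theorem \ref{thm2} concerns cases I and II. Inside any given interval of $p$, choose a compact interval $I$ on which $\Gamma\neq0$ and $k\ne p$. Let $K_0$ be the constant in Eq.~(\ref{resper}) for $I$, and fix $N\ge6$ with $N>C_0K_0+1$. This choice can be made before the period is chosen, because $C_0$ does not depend on the period.

Only finitely many $p\in I$ have a nontrivial resonance with $|m|,|n|\le N$. Since $k/p$ is analytic and not constant, we may choose another $p\in I$ for which $k/p$ is rational. We work with a common period, at least $1$, of the three waves.

For $T>T_0$, let $U_T$ be the solution with $U_T(-T)=V(-T)$, and let $E=U_T-V$. As long as $\|E\|_{H^1}\le|z|^{3-N}$, Eqs.~(\ref{resper}) and (\ref{gron}) give $\mathfrak m'\le C_0K_0\mathfrak m/|z|+C|z|^{-N}$. Hence
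\[
\mathfrak m(z)\le C\int_{-\infty}^z\left(\frac{|z'|}{|z|}\right)^{C_0K_0}|z'|^{-N}dz'\le C'|z|^{1-N},\qquad
\|E(z)\|_{H^1}\le C''|z|^{2-N}.
\]
The constants do not depend on $T$. For $T_0$ large, the last bound improves the assumed one, and so it holds on all of $[-T,-T_0]$.

On compact $z$-intervals, the $U_T$ are bounded in $H^1$ and the $\partial_zU_T$ are bounded in $H^{-1}$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly in $(z,x)$ as $T\to\infty$. The limit $U$ satisfies the integral form of Eq.~(\ref{U}) on $(-\infty,-T_0]$, and $\|U-V\|_{H^1}\le C''|z|^{2-N}$. The leading term of $V$ gives the stated expansion, with $c_{ja}=2\zeta_ar_j^a\ne0$. Theorem \ref{thm2} is proved.

\section{Conclusions}

We have found both the linear and the nonlinear stability conditions for continuous waves in two-color nematic crystals, and they are different. A defocusing color removes all exponential growth from a focusing one exactly when it diffracts at least as strongly and is intense enough to make $F\le0$. This protection does not survive the nonlinear terms. On the line, the energy of a perturbation is conserved in the fully defocusing system, while in every other case it can grow from an arbitrarily small value to an arbitrarily large one. Neither condition depends on the nonlocality $\nu$.

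In the mixed window the growth is algebraic. A periodic perturbation of size $\delta$ can reach finite size over a distance of order $1/\delta$, whereas ordinary MI needs a distance of order $\log(1/\delta)$. This instability is not visible in the growth rate $\Im\omega$.

Theorem \ref{thm2} applies to periods that contain an exact triad. We have not determined the behavior for other fixed periods. Nor have we settled the periodic problem on the boundary $F=0$ or in the symmetric case $(d_1,g_1)=(-d_2,-g_2)$. On the line, Theorem \ref{thm1} covers both of these cases.

\begin{thebibliography}{99}
\bibitem{bf} T.B. Benjamin, J.E. Feir, J. Fluid Mech. 27 (1967) 417.
\bibitem{kroli} W. Kr\'olikowski, O. Bang, J.J. Rasmussen, J. Wyller, Phys. Rev. E 64 (2001) 016612.
\bibitem{alberucci} A. Alberucci, M. Peccianti, G. Assanto, A. Dyadyusha, M. Kaczmarek, Phys. Rev. Lett. 97 (2006) 153903.
\bibitem{skuse} B.D. Skuse, N.F. Smyth, Phys. Rev. A 77 (2008) 013817.
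\bibitem{forest} M.G. Forest, D.W. McLaughlin, D.J. Muraki, O.C. Wright, J. Nonlinear Sci. 10 (2000) 291.
\bibitem{kourakis} I. Kourakis, P.K. Shukla, Eur. Phys. J. B 50 (2006) 321.
\bibitem{biondini} J. Adriazola, G. Biondini, On the dispersionless limit of the Manakov system, its Riemann invariants, and the modulational stability of its counterpropagating plane waves, arXiv:2609.26669.
\bibitem{doktorov} E.V. Doktorov, M.A. Molchan, Modulational instability and nonlocality management in coupled NLS system, arXiv:0709.1913.
\bibitem{horikis} T.P. Horikis, Modulation instability and solitons in two-color nematic crystals, Phys. Lett. A 380 (2016) 3473.
\bibitem{vector} T.P. Horikis, D.J. Frantzeskakis, Vector nematicons, arXiv:1610.01759.
\bibitem{coppi} B. Coppi, M.N. Rosenbluth, R.N. Sudan, Ann. Phys. 55 (1969) 207.
\bibitem{craik} A.D.D. Craik, J.A. Adam, J. Fluid Mech. 92 (1979) 15.
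\bibitem{kaup} D.J. Kaup, A. Reiman, A. Bers, Rev. Mod. Phys. 51 (1979) 275.
\bibitem{kozlov} V.V. Kozlov, S.D. Furta, Asymptotic Solutions of Strongly Nonlinear Systems of Differential Equations, Springer, 2013.
\bibitem{kps} P.G. Kevrekidis, D.E. Pelinovsky, A. Saxena, Phys. Rev. Lett. 114 (2015) 214101.
\bibitem{schneider} G. Schneider, J. Differential Equations 216 (2005) 354.
\bibitem{carles} R. Carles, E. Dumas, C. Sparber, SIAM J. Math. Anal. 42 (2010) 489.
\bibitem{grenier} E. Grenier, Comm. Pure Appl. Math. 53 (2000) 1067.
\bibitem{merle} F. Merle, Comm. Math. Phys. 129 (1990) 223.
\bibitem{cazenave} T. Cazenave, Semilinear Schr\"odinger Equations, American Mathematical Society, 2003.
\end{thebibliography}

\end{document}
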